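\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BA}{\mathbb{A}}\newcommand{\BC}{\mathbb{C}}\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}\newcommand{\CY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\ov}{\overline}
\DeclareMathOperator{\Sign}{Sign}\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\length}{length}\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
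\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}

\begin{document}
\title{On the equality of topological and algebro-geometric local signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The signature of a fibred surface can often be written as a sum of contributions of finitely many fibres, either topologically by means of a Meyer function or algebraically by means of a Horikawa index. For any smooth projective family of odd relative dimension, we prove that every such formula satisfying two finiteness conditions comes from a Meyer function, and we determine when one exists. It follows that Kuno's topological local signatures in genus $4$ and $5$ agree with the algebro-geometric ones on all holomorphic fibre germs, and that Konno's Horikawa index is given by a Meyer function in every odd genus.
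\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Meyer \cite{Meyer} expressed the signature of a surface bundle in terms of its monodromy. From this, Matsumoto \cite{Matsumoto} in genus $2$ and Endo \cite{Endo} in general deduced that the signature of a hyperelliptic fibration is a sum of rational numbers attached to its singular fibres. These numbers are called local signatures. Kuno \cite{Kuno08, Kuno11} extended the construction to plane curves and to general curves of genus $4$ and $5$. In algebraic geometry, formulae of the same shape come from slope equalities. They were found by Horikawa \cite{Horikawa} in genus $2$, by Reid \cite{Reid} in genus $3$, by Chen and Konno \cite{Chen, Konno93} in genus $4$ and by Konno \cite{Konno99} in odd genus. We refer to \cite{AK} for a survey, and to \cite{AY, Ashikaga} for a related construction from divisors on the moduli space.

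The two constructions have little in common. The first evaluates a class function, called a Meyer function, on the loop around the fibre. The second measures torsion in the relative canonical algebra. The comparison problem asks whether they give the same number for every germ. Terasoma solved it for hyperelliptic curves in the appendix to \cite{Endo}, and Enokizono \cite{Enokizono} solved it for plane curves, which includes genus $3$. As far as we know, it has remained open for Kuno's local signatures in genus $4$ and $5$. We settle it by classifying all local signatures of an arbitrary family.

Let $\pi:\CX\to U$ be a smooth projective family of odd relative dimension over a smooth complex variety, and let $\ov U$ be a smooth compactification of $U$. The family has a signature class $\kappa\in H^2(U,\BQ)$, which for curves is four times the Hodge class. A meromorphic arc $x$ in $U$ determines a loop $\gamma_x$ and a family over a punctured disc, which extends to a manifold $X$ over the disc. A local signature assigns a number $\sigma(X)$ to each such germ, so that the signature of a complete fibration is the sum of the numbers attached to its germs. We require that $\sigma(X)-\Sign(X)$ depend only on a finite jet of $x$, be generically constant in algebraic families, and vanish when $x$ extends to the centre (see Definition \ref{def:locsig}). No topological invariance is assumed. We prove the following theorem.

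\begin{thm}[see Theorem \ref{thm:main} and Corollary \ref{cor:horikawa}]
\leavevmode
\begin{enumerate}
\item Every local signature for $\pi$ has the form
$$ \sigma(X)=\varphi(\gamma_x)+\Sign(X) $$
for some Meyer function $\varphi$ on $\pi_1(U)$. Local signatures exist if and only if $\kappa=0$, and they then form an affine space under $H^1(U,\BQ)/H^1(\ov U,\BQ)$.

\item If $g\geq3$ is odd, let $D\subseteq\CM_g$ be the Hurwitz divisor and $\mu:=6(g-1)/(g+1)$. If $g=4$, let $D$ be the theta-null divisor and $\mu:=7/2$. The orbifold fundamental group of $\CM_g-D$ carries a unique Meyer function $\varphi_D$. For every relatively minimal fibre germ $X$ whose general fibre lies outside $D$, we have
$$ \varphi_D(\gamma)+\Sign(X)=\frac{4}{12-\mu}\Ind(X)-\frac{8-\mu}{12-\mu}\,e(X), $$
where $\gamma$ is the boundary loop, $\Ind$ is the Horikawa index and $e$ is the Euler contribution.
\end{enumerate}
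\end{thm}

For $g=3,4,5$, the left hand side of (2) is Kuno's local signature. We also compute the Meyer function of the complement of any irreducible divisor in $\CM_g$ on the boundary loops of all holomorphic germs (see Corollaries \ref{cor:section} and \ref{cor:horikawa}).

Our proof is global. The idea of placing a germ in a complete fibration whose other fibres are understood is due to Terasoma and is also used in \cite{Enokizono}. In those works the curves are given by a single equation with free coefficients, and the other singular fibres can be taken to be Lefschetz fibres, on which both sides are known. Neither feature is available in general. We therefore let the base curve vary. The Hodge index theorem then shows that the unknown generic values of a difference of local signatures form a homologically trivial divisor. A prescribed germ is reached by blowing up along its arc, as in the theory of contact loci \cite{ELM}. No value of a Meyer function has to be computed.

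Section \ref{sec:not} fixes notation. Meyer functions, local signatures and Horikawa indices are defined in Section \ref{sec:def}. In Section \ref{sec:results}, we state the results and reduce them to Propositions \ref{prop:recip} and \ref{prop:adm}. The latter is proved in Section \ref{sec:adm}. Section \ref{sec:glob} contains the two global lemmas, and the proof of Proposition \ref{prop:recip} is completed in Section \ref{sec:final}.

\section{\textbf{Notation and preliminaries}}\label{sec:not}

\subsection{Arcs}

\subsubsection{}

Varieties are irreducible and quasi-projective over $\BC$. Singular cohomology has rational coefficients. Let $\CO:=\BC\{t\}$ be the ring of convergent power series and $K:=\CO[1/t]$.

Let $U$ be a smooth variety of positive dimension. Fix a smooth projective compactification $\ov U$ whose boundary is a normal crossing divisor. An arc in $U$ is a point $x\in U(K)$. It defines a holomorphic map from a small punctured disc to $U$. Denote by $\gamma_x$ the free homotopy class of the image of a small anticlockwise circle.

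The set $U(K)$ carries the $t$-adic topology, for which morphisms of varieties are continuous. It is open in $\ov U(K)=\ov U(\CO)$, where the congruence classes modulo powers of $t$ form a basis.

Let $B$ be a smooth projective curve and $x\in U(\BC(B))$. For $b\in B$, a local parameter at $b$ gives an arc $x_b$. Denote by $B^\circ$ the complement in $B$ of small open discs around the points at which $x$ is not defined.

\subsubsection{}

Let $Z$ be a prime divisor in a smooth variety $P$. We say that $y\in P(\CO)$ is transverse to $Z$ if a local equation of $Z$ has order $1$ along $y$. If $\psi:P\dashrightarrow U$ is a rational map and $y$ is transverse to $Z$ at a general point, then $\psi\circ y$ is an arc in $U$.

If $U$ is open in $P$, we have the exact Gysin sequence
\begin{equation}\label{eq:gysin}
0\to H^1(P)\to H^1(U)\to\bigoplus_{Z\subseteq P-U}\BQ\cdot Z\to H^2(P),
\end{equation}
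where $Z$ runs over prime divisors. The middle map evaluates a class on the meridians, and the last one is the cycle class map.

\subsection{Admissible functions}

\begin{defn}
A function $\nu$ on $U(K)$ is admissible if it satisfies the following conditions.
\begin{enumerate}[(a)]
\item It is invariant under changes of the parameter $t$.
\item It is locally constant for the $t$-adic topology.
\item For every smooth variety $P$, rational map $\psi:P\dashrightarrow U$ and prime divisor $Z\subseteq P$, there is a dense open subset $Z^\circ\subseteq Z$ such that $\nu(\psi\circ y)$ has the same value for all $y$ transverse to $Z$ with $y(0)\in Z^\circ$. We denote this value by $\nu(Z)$.
\end{enumerate}
A local invariant is an admissible function $U(K)\to\BQ$ which vanishes on $U(\CO)$.
\end{defn}

Local invariants form a $\BQ$-vector space. They pull back to local invariants under morphisms $U'\to U$.

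\begin{lem}\label{lem:loop}
The function $x\mapsto\gamma_x$ is admissible, and $\gamma_x$ is trivial for $x\in U(\CO)$.
\end{lem}

\begin{proof}
The last assertion and (a) are clear. Near $x(0)\in\ov U$, choose coordinates in which $U$ is given by $z_1\cdots z_k\neq0$. Then $\gamma_x$ is determined by $x(0)$ and the integers $\ord z_i(x)$ for $i\leq k$, which gives (b). For (c), take $Z^\circ$ smooth and such that $\psi$ is defined off $Z$ in a neighbourhood of $Z^\circ$. The loops of transverse arcs are meridians of $Z^\circ$. They are freely homotopic in the domain of $\psi$ because $Z^\circ$ is connected.
\end{proof}

\subsection{Families of curves}\label{ssec:curves}

\subsubsection{}

Let $\pi:\CX\to U$ be a smooth projective family of connected curves of genus $g\geq2$, and put $\lambda:=\det\pi_\ast\omega_\pi$. The following facts are standard (see \cite{AK, Liu, Reid}).

For $x\in U(K)$, let $X_x$ be the minimal regular model over $\CO$ of the curve $x^\ast\CX$. It is the only regular model whose relative dualising sheaf $\omega$ is nef. Its analytification is a relatively minimal fibre germ, and every such germ of genus $g$ comes from a curve over $K$. Let $F_x$ be the special fibre and $r(x)$ the number of its irreducible components. Put
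$$ e(x):=\chi_{\mathrm{top}}(F_x)-(2-2g)=r(x)-1+2g-b_1(F_x). $$
By Zariski's lemma, the total space over a small closed disc has signature
\begin{equation}\label{eq:zariski}
\Sign(X_x)=1-r(x).
\end{equation}

Put $R_j(x):=H^0(X_x,\omega^j)$ and $R(x):=\bigoplus_{j\geq0}R_j(x)$. The canonical model $Y_x:=\Proj R(x)$ is the only model which has at most rational double points and ample $\omega$. Its minimal resolution is $X_x$, and the powers of $\omega$ have the same cohomology on both models. The modules $H^1(X_x,\omega^j)$ are torsion-free for all $j\geq0$. This is cohomological flatness in characteristic zero for $j=0,1$, and relative vanishing for $j\geq2$. Hence the formation of $R_j(x)$ commutes with base change.

\subsubsection{}

For $x\in U(\BC(B))$, let $f:X\to B$ be the relatively minimal model and $\chi_f:=\deg f_\ast\omega_f$. The formulae of Noether, Hirzebruch and Riemann-Roch give
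\begin{equation}\label{eq:global}
12\chi_f=K_f^2+\sum_{b\in B}e(x_b),\qquad \Sign(X)=4\chi_f-\sum_{b\in B}e(x_b)
\end{equation}
and
\begin{equation}\label{eq:degree}
\deg f_\ast\omega_f^j=\binom{j}{2}K_f^2+\chi_f\qquad(j\geq1).
\end{equation}

\section{\textbf{Local signatures}}\label{sec:def}

Let $\pi:\CX\to U$ be a smooth projective morphism with connected fibres of odd dimension $m$.

\subsection{Meyer functions}

\subsubsection{}

Let $\Sigma$ be a compact oriented surface and $h:\Sigma\to U$ a smooth map. Denote by $\sig(h)$ the signature of the manifold $h^\ast\CX$, whose dimension $2m+2$ is divisible by $4$. It depends only on the homotopy class of $h$ and changes sign with the orientation. By Novikov's theorem, it is additive under gluing along boundary circles. Any bundle over a disc or an annulus has signature zero, since its total space is a product with an interval.

Let $\kappa\in H^2(U)$ be the push-forward of the component of degree $2m+2$ of the $L$-class of the relative tangent bundle. For closed $\Sigma$, Hirzebruch's signature theorem gives
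\begin{equation}\label{eq:closed}
\sig(h)=\langle\kappa,h_\ast[\Sigma]\rangle
\end{equation}
(cf. \cite{Atiyah}). As $\kappa$ is the push-forward of a rational polynomial in Chern classes, a positive multiple of it is the first Chern class of an algebraic line bundle. For $m=1$, we have $\kappa=4c_1(\lambda)$.

\begin{defn}
A Meyer function for $\pi$ is a class function $\varphi:\pi_1(U)\to\BQ$ such that
\begin{equation}\label{eq:meyer}
\sig(h)=-\sum_i\varphi(h|_{\partial_i\Sigma})
\end{equation}
for all $(\Sigma,h)$, where the $\partial_i\Sigma$ are the boundary circles with their induced orientations.
\end{defn}

Discs and annuli give $\varphi(1)=0$ and $\varphi(\gamma^{-1})=-\varphi(\gamma)$. For a pair of pants, \eqref{eq:meyer} says that $\varphi$ cobounds Meyer's signature cocycle, and the general case follows from this one by cutting. Our definition is therefore that of \cite{Endo, Kuno08, Kuno11}, with the sign fixed so that $\varphi(\gamma_x)+\Sign(X)$ is the topological local signature.

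\subsubsection{}

The next two lemmas are well known in the language of cocycles. We give direct proofs.

\begin{lem}\label{lem:exist}
Meyer functions exist if and only if $\kappa=0$. They then form an affine space under $H^1(U)$.
\end{lem}

\begin{proof}
The condition is necessary by \eqref{eq:closed}. Suppose that $\kappa=0$. Let $V$ be the $\BQ$-vector space generated by the free homotopy classes of loops in $U$, subject to $[\gamma]+[\gamma^{-1}]=0$. Each $(\Sigma,h)$ has a boundary $\partial h\in V$. We claim that $\partial h\mapsto-\sig(h)$ defines a linear form on the span of the boundaries. Any linear extension to $V$ is then a Meyer function.

After clearing denominators, reversing orientations and taking disjoint unions, the claim says that $\partial h=0$ implies $\sig(h)=0$. Take two copies of such a surface. Their boundary circles can be arranged in pairs of mutually inverse classes. Joining each pair by an annulus, we obtain a map from a closed surface whose signature is $2\sig(h)$. This number vanishes by \eqref{eq:closed}.

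Finally, a class function has zero sum on every boundary if and only if it is a homomorphism.
\end{proof}

\begin{lem}\label{lem:trivial}
Let $\varphi$ be a Meyer function, and let $z\in\pi_1(U)$ be represented by a loop along which $\CX$ is a trivial bundle. Then $\varphi(z\gamma)=\varphi(z)+\varphi(\gamma)$ for all $\gamma\in\pi_1(U)$.
\end{lem}

\begin{proof}
Consider a pair of pants with boundary classes $z$, $\gamma$ and $(z\gamma)^{-1}$. The bundle over it extends across a disc attached to the first circle. The resulting base is an annulus, so the signature is zero.
\end{proof}

\subsection{Definition of local signatures}

A model of $x\in U(K)$ is a complex manifold $X$, projective over a small disc, which extends $x^\ast\CX$. We write $\Sign(X)$ for the signature of its part over a smaller closed disc.

\begin{defn}\label{def:locsig}
A local signature for $\pi$ is a function on models of the form
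$$ \sigma(X)=\nu(x)+\Sign(X), $$
where $\nu$ is a local invariant, with the following property. For every smooth projective curve $B$, every $x\in U(\BC(B))$ and every smooth projective variety $X\to B$ extending $x^\ast\CX$, the signature of $X$ is the sum of the values of $\sigma$ on the germs of $X$ over the points of $B$.
\end{defn}

By Novikov additivity, this property is equivalent to
\begin{equation}\label{eq:nu}
\sum_{b\in B}\nu(x_b)=\sig(x|_{B^\circ}).
\end{equation}

\subsection{Horikawa indices}\label{ssec:horikawa}

\subsubsection{Complements of divisors}

Let $g\geq3$. The Hilbert scheme $H_g$ of smooth tricanonical curves of genus $g$ is a smooth variety, and it is a torsor under $PGL_{5g-5}$ over the moduli stack $\CM_g$. For an irreducible divisor $D\subseteq\CM_g$, let $U_D\subseteq H_g$ be the preimage of $\CM_g-D$, equipped with its universal curve. A fibre germ or a complete fibration whose general fibre lies outside $D$ comes from a point of $U_D$ over the function field of its base: it suffices to choose a basis of $H^0(\omega^3)$.

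\begin{lem}\label{lem:UD}
There are an integer $a>0$ and a section $s_D$ of $\lambda^a$ on $\CM_g$ whose divisor is $D$. Moreover, $H^1(U_D)=0$.
\end{lem}

\begin{proof}
The Picard group of $\CM_g$ is freely generated by $\lambda$ \cite{AC}, which gives $s_D$ for some $a\in\BZ$. The boundary of the Satake compactification has codimension at least $2$, and $\lambda$ is ample on it (see \cite[Chapter 2]{HM}). A general complete intersection curve thus lies in $\CM_g$ and meets $D$ in a non-empty finite set. Hence $a>0$ and $[D]\neq0$ in $H^2(\CM_g)$.

We have $H^1(\CM_g)=0$ by \cite{Mumford}, and $H^1(PGL_{5g-5})=0$. The Leray spectral sequence shows that $H^1(H_g)=0$ and that $H^2(\CM_g)\to H^2(H_g)$ is injective. The preimage of $D$ is irreducible, so \eqref{eq:gysin} gives $H^1(U_D)=0$.
\end{proof}

\subsubsection{Odd genus}

Let $g=2c+1$, and let $D$ be the Hurwitz divisor of curves of gonality at most $c+1$. Put $\mu:=6c/(c+1)$. For a curve $C\notin D$ with canonical ring $R$, the Koszul complex
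\begin{equation}\label{eq:koszul}
0\to\textstyle\bigwedge^{c+1}R_1\to\bigwedge^{c}R_1\otimes R_1\to\bigwedge^{c-1}R_1\otimes R_2\to\cdots\to R_{c+1}\to0
\end{equation}
is exact. Indeed, its cohomology group $K_{c,1}(C,\omega_C)$ vanishes by the theorems of Hirschowitz-Ramanan \cite{HR} and Voisin \cite{Voisin}. The other groups then vanish because $K_{p,q}$ is dual to $K_{g-2-p,3-q}$, and $K_{p,0}=0$ for $p>0$.

For $x\in U_D(K)$, form \eqref{eq:koszul} with $R=R(x)$, placing the term containing $R_j$ as its last factor in degree $j$. Its cohomology modules $H^j(x)$ have finite length. Following \cite{Konno99}, and \cite{Reid} for $g=3$, define
$$ \Ind(x):=\binom{g-3}{c-1}^{-1}\sum_j(-1)^j\length H^j(x). $$

\subsubsection{Genus four}

Let $g=4$, and let $D$ be the divisor of curves with a vanishing theta-null. Put $\mu:=7/2$. The curves outside $D$ are the non-hyperelliptic curves whose canonical model lies on a smooth quadric.

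For $x\in U_D(K)$, the map $\Sym^2R_1(x)\to R_2(x)$ has a cokernel of finite length $\ell(x)$. Its kernel is generated by one element $q_x$. Let $d(x)$ be the order of the discriminant of the quadratic form $q_x$. Define (cf. \cite{Chen, Konno93, AK})
$$ \Ind(x):=\ell(x)+\tfrac14d(x). $$

\subsubsection{The slope equality}

We recall the proof of the following known formula in order to confirm the normalisations.

\begin{lem}\label{lem:slope}
In both cases, for $x\in U_D(\BC(B))$ we have
$$ K_f^2=\mu\chi_f+\sum_{b\in B}\Ind(x_b). $$
\end{lem}

\begin{proof}
Let $g$ be odd. The alternating sum of the lengths of the cohomology sheaves of \eqref{eq:koszul} on $B$ equals the alternating sum of the degrees of its terms. The Hilbert series of a canonical ring is $(1+(g-2)z+(g-2)z^2+z^3)/(1-z)^2$. By \eqref{eq:degree}, the alternating sum of degrees is therefore the coefficient of $z^{c+1}$ in
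$$ z^2(1+z)^{g-3}\left(K_f^2-\big(g-(g-3)z+z^2\big)\chi_f\right). $$
This coefficient is $\binom{g-3}{c-1}(K_f^2-\mu\chi_f)$.

Let $g=4$. The kernel $N$ of $\Sym^2f_\ast\omega_f\to f_\ast\omega_f^2$ has degree $4\chi_f-K_f^2+\sum_b\ell(x_b)$. The discriminant is a nonzero map $N^4\to(\det f_\ast\omega_f)^2$, so $\sum_bd(x_b)=2\chi_f-4\deg N$. Eliminating $\deg N$ gives the formula.
\end{proof}

\section{\textbf{Statement of results}}\label{sec:results}

\subsection{Classification of local signatures}

\begin{thm}\label{thm:main}
Let $\pi:\CX\to U$ be as in Section \ref{sec:def}.
\begin{enumerate}
\item The local signatures for $\pi$ are exactly the functions
$$ \sigma_\varphi(X):=\varphi(\gamma_x)+\Sign(X), $$
where $\varphi$ is a Meyer function. In particular, they exist if and only if $\kappa=0$.
\item We have $\sigma_\varphi=\sigma_{\varphi'}$ if and only if $\varphi-\varphi'\in H^1(\ov U)$.
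\end{enumerate}
\end{thm}

The main step is the following proposition, which is proved in Sections \ref{sec:glob} and \ref{sec:final}.

\begin{prop}\label{prop:recip}
Let $\delta$ be a local invariant on a smooth variety $U$. Suppose that
\begin{equation}\label{eq:recip}
\sum_{b\in B}\delta(x_b)=0
\end{equation}
for all smooth projective curves $B$ and all $x\in U(\BC(B))$. Then there exists $\alpha\in H^1(U)$ such that $\delta(x)=\alpha(\gamma_x)$ for all $x\in U(K)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varphi$ be a Meyer function. By Lemma \ref{lem:loop}, $x\mapsto\varphi(\gamma_x)$ is a local invariant. The boundary classes of $B^\circ$ are the $\gamma_{x_b}^{-1}$, so \eqref{eq:meyer} gives \eqref{eq:nu}. Thus $\sigma_\varphi$ is a local signature.

Conversely, let $\nu$ be a local invariant satisfying \eqref{eq:nu}. Choose an algebraic line bundle on $U$ whose first Chern class is a positive multiple of $\kappa$. Let $p:U'\to U$ be the complement of its zero section. Then $p^\ast\kappa=0$, so $p^\ast\CX$ has a Meyer function $\varphi_0$ by Lemma \ref{lem:exist}. The local invariants $x'\mapsto\nu(p\circ x')$ and $x'\mapsto\varphi_0(\gamma_{x'})$ on $U'$ both satisfy \eqref{eq:nu}. Apply Proposition \ref{prop:recip} to their difference, and add the resulting class to $\varphi_0$. We obtain a Meyer function $\varphi_1$ on $U'$ such that
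\begin{equation}\label{eq:upstairs}
\nu(p\circ x')=\varphi_1(\gamma_{x'})\qquad\text{for all }x'\in U'(K).
\end{equation}

The map $\pi_1(U')\to\pi_1(U)$ is surjective. Its kernel is generated by the loop $z$ of an arc $x'(t)=tv$ in a fibre of $p$. Since $p\circ x'$ is constant, \eqref{eq:upstairs} gives $\varphi_1(z)=0$. By Lemma \ref{lem:trivial}, $\varphi_1$ descends to a class function $\varphi$ on $\pi_1(U)$.

A map to $U$ from a connected surface with non-empty boundary lifts to $U'$, so $\varphi$ satisfies \eqref{eq:meyer} for such surfaces. The closed case follows by removing a disc. Hence $\varphi$ is a Meyer function. Every arc in $U$ lifts to $U'$, and \eqref{eq:upstairs} becomes $\nu(x)=\varphi(\gamma_x)$. Together with Lemma \ref{lem:exist}, this proves (1).

For (2), every $\gamma_x$ is null-homotopic in $\ov U$, and every meridian of the boundary is of the form $\gamma_x$. It remains to apply \eqref{eq:gysin}.
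\end{proof}

\begin{remark}
Neither of the conditions (b) and (c) can be omitted. Take a constant family over $U=\BA^2$, so that the only Meyer function is zero. If $l:\BC\to\BQ$ is a nonzero $\BQ$-linear form, then $(x_1,x_2)\mapsto l(\Res x_1dx_2)$ satisfies every requirement on $\nu$ except (c). The function equal to $\ord x_1$ when $x_1x_2=1$, and to zero otherwise, satisfies every requirement except (b).
\end{remark}

\subsection{Comparison for families of curves}

Suppose now that $\pi$ is a family of curves of genus $g\geq2$. If $s$ is a nowhere vanishing algebraic section of $\lambda^a$ on $U$, denote by $\ord_x(s)$ the order of $x^\ast s$ with respect to the lattice $(\det R_1(x))^a$.

\begin{prop}\label{prop:adm}
The functions $r-1$, $e$ and $x\mapsto\ord_x(s)$ are local invariants on $U$. The Horikawa indices of Section \ref{ssec:horikawa} are local invariants on $U_D$.
\end{prop}

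By this proposition and \eqref{eq:zariski}, a local signature is the same as a local invariant $\sigma(x)=\sigma(X_x)$ such that $\Sign(X)=\sum_b\sigma(x_b)$ for all relatively minimal complete fibrations coming from $U$.

\begin{coro}\label{cor:section}
Suppose that $H^1(U)=0$ and that $\lambda^a$ has a nowhere vanishing section $s$ for some $a>0$. Then there are a unique Meyer function $\varphi$ and a unique local signature. For all $x\in U(K)$,
$$ \varphi(\gamma_x)=\frac4a\ord_x(s)-2g+b_1(F_x). $$
\end{coro}

\begin{proof}
For $x\in U(\BC(B))$, we have $\sum_b\ord_{x_b}(s)=a\chi_f$. By \eqref{eq:global} and Proposition \ref{prop:adm}, the function $\frac4a\ord_x(s)-e(x)$ is a local signature. By Theorem \ref{thm:main}, it equals $\varphi(\gamma_x)+1-r(x)$ for some Meyer function $\varphi$. This function is unique by Lemma \ref{lem:exist}.
\end{proof}

This applies, for example, when $U$ is the complement of an irreducible hypersurface in a Grassmannian, which is the setting of the Meyer functions of projective varieties in \cite{Kuno11}.

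\begin{coro}\label{cor:horikawa}
Let $g\geq3$, and let $D\subseteq\CM_g$ be an irreducible divisor.
\begin{enumerate}
\item There is a unique Meyer function $\varphi_D$ on $\pi_1(U_D)$. It factors through the orbifold fundamental group of $\CM_g-D$. Its values on arcs are given by Corollary \ref{cor:section} with $s=s_D$.
\item If $D$ is the Hurwitz divisor in odd genus or the theta-null divisor in genus $4$, then for all $x\in U_D(K)$,
$$ \varphi_D(\gamma_x)+\Sign(X_x)=\frac{4\Ind(x)-(8-\mu)e(x)}{12-\mu}. $$
\end{enumerate}
\end{coro}

\begin{proof}
By Lemma \ref{lem:UD}, Corollary \ref{cor:section} applies to $U_D$. The group $\pi_1(U_D)$ surjects onto the orbifold fundamental group, and the kernel is the image of the finite group $\pi_1(PGL_{5g-5})$. The universal curve is trivial along the loops coming from this group. By Lemma \ref{lem:trivial}, $\varphi_D$ is a homomorphism on the kernel, hence zero there, and it is constant on the cosets. This proves (1).

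Lemma \ref{lem:slope} and Noether's formula give
$$ (12-\mu)\chi_f=\sum_b\big(\Ind(x_b)+e(x_b)\big). $$
By \eqref{eq:global} and Proposition \ref{prop:adm}, the right hand side of (2) is a local signature. There is only one.
\end{proof}

\begin{remark}
For $g=3,4,5$, the stack $\CM_g-D$ in (2) parametrises respectively the non-hyperelliptic curves, the canonical curves on a smooth quadric, and the curves which are neither hyperelliptic nor trigonal. These are the classes treated in \cite{Kuno08, Kuno11}. By uniqueness, $\varphi_D$ is Kuno's Meyer function. His local signature is therefore
$$ \tfrac49\Ind-\tfrac59e,\qquad\tfrac8{17}\Ind-\tfrac9{17}e,\qquad\tfrac12\Ind-\tfrac12e $$
respectively, on every relatively minimal holomorphic germ. The first of these identities is contained in \cite{Enokizono}.
\end{remark}

\section{\textbf{Admissibility of the algebraic invariants}}\label{sec:adm}

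In this section we prove Proposition \ref{prop:adm}. By a structure map, we mean a differential of \eqref{eq:koszul} in odd genus, or the map $\Sym^2R_1\to R_2$ in genus $4$. These maps have constant rank on $U_D$. The modules $H^j(x)$, and the module of length $\ell(x)$, are the torsion submodules of their cokernels. It thus suffices to treat $r$, $e$, $\ord(s)$, $d$ and the elementary divisors of the structure maps. The condition (a) and the required vanishing on $U(\CO)$ are clear.

\subsection{Generic constancy}

\begin{lem}\label{lem:generic}
These functions satisfy the condition (c).
\end{lem}

\begin{proof}
Let $P$, $\psi$ and $Z$ be as in (c). Take the minimal regular model of $\psi^\ast\CX$ over the discrete valuation ring $\CO_{P,Z}$. After shrinking $P$ around the generic point of $Z$, it extends to a flat projective family $\CY\to P$ with the following properties.
\begin{enumerate}[(i)]
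\item The divisor $Z$ is smooth with equation $z$, the variety $\CY$ is smooth, and $\CY=\psi^\ast\CX$ over $P-Z$.
\item The fibres over $Z$ have the same number of components and the same Euler characteristic, and $\omega_{\CY/P}$ is nef on them.
\item The reduced preimage of $Z$ is a finite union of locally closed subvarieties which are smooth over $Z$.
\end{enumerate}
The last property follows from generic smoothness.

Let $y$ be transverse to $Z$. By (iii), at every point of $\CY$ over $y(0)$, the image of the tangent map of $\CY\to P$ contains $T_{y(0)}Z$. Together with $y'(0)$, it spans $T_{y(0)}P$. Hence $y^\ast\CY$ is regular, and it is minimal by (ii). This proves the assertion for $r$ and $e$.

By Section \ref{ssec:curves}, it also follows that $h^0(\omega^j)$ is constant on the fibres of $\CY\to P$. The direct images of $\omega^j$ are therefore vector bundles whose formation commutes with base change. Put the structure maps in Smith normal form over $\CO_{P,Z}$. After shrinking $P$ again, they are given by diagonal matrices whose entries are zero or powers of $z$. We can also arrange that $\psi^\ast s$ is a power of $z$ times a generator. In genus $4$, we arrange the same for the discriminant of the basis vector spanning the kernel. Since $z$ has order $1$ along $y$, none of the remaining functions depends on $y$.
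\end{proof}

\subsection{Finite determinacy}

\begin{lem}\label{lem:approx}
Let $x\in U(K)$ and $n\geq1$. For all $x'$ sufficiently close to $x$, there is an isomorphism of graded $\CO/t^n$-algebras $R(x')/t^n\simeq R(x)/t^n$, and
$$ r(x')=r(x),\qquad e(x')=e(x),\qquad\ord_{x'}(s)=\ord_x(s). $$
\end{lem}

\begin{proof}
We may increase $n$. Choose $j\geq3$ such that $\omega^j$ is very ample on $Y_x$, and embed $Y_x$ in $\BP^M_\CO$ by a basis of $R_j(x)$. Choose an affine neighbourhood $V$ of $x(0)$ in $\ov U$ and a regular function $F$ on $V$ with $F(x)\neq0$ in $K$, such that $W:=\{F\neq0\}$ lies in $U$ and $\pi_\ast\omega^j$ is free on $W$. Over $W_K:=W\times\Spec K$, take a basis of this bundle which specialises at $x$ to the chosen one. It defines a morphism from $W_K$ to the Hilbert scheme of $\BP^M$. In a projective embedding of the Hilbert scheme, this morphism is given near $x$ by $[h_0:\cdots:h_L]$ with $h_i\in\BC[W]\otimes K$. We normalise so that all $h_i(x)$ lie in $\CO$ and one of them is a unit.

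Let $z$ be a system of local coordinates on $\ov U$ at $x(0)$. Let $A:=\BC\{t,u\}$, where $u$ consists of $\dim U$ variables. Define $\Phi\in\ov U(A)$ by
$$ z(\Phi)=z(x(t))+t^ku. $$
For $k>\ord F(x)$, we have $F(\Phi)\in F(x)(1+t^{k-\ord F(x)}A)$. Thus, for large $k$, the point $\Phi$ belongs to $W(A[1/t])$ and $h_i(\Phi)\equiv h_i(x)$ modulo $t^nA$. We obtain an $A$-point of the Hilbert scheme, that is, a flat family $\CY\subseteq\BP^M_A$. It equals $\Phi^\ast\CX$ over $A[1/t]$, and it equals the constant family $Y_x$ over $A/t^n$.

Every $x'$ congruent to $x$ modulo $t^{k+1}$ is obtained from $\Phi$ by a substitution $u=u(t)$ with $u(0)=0$. Let $Y'$ be the corresponding specialisation of $\CY$. It is a flat model of $x'^\ast\CX$ with
$$ Y'\otimes\CO/t^n=Y_x\otimes\CO/t^n. $$
In particular, it is Gorenstein with ample $\omega$.

We claim that $Y'=Y_{x'}$. At a closed point $w$ of the common special fibre, the local rings of $Y'$ and $Y_x$ are isomorphic modulo the $n$-th powers of their maximal ideals. If $Y_x$ is regular at $w$ and $n\geq2$, so is $Y'$. Otherwise $w$ is one of the finitely many rational double points of $Y_x$, with completed local ring $\BC[[v_1,v_2,v_3]]/(G)$. The completed local ring of $Y'$ is then a two-dimensional Cohen-Macaulay quotient of the same power series ring. It is therefore defined by one equation $G'$, and $(G')+\fm^n=(G)+\fm^n$. For large $n$, finite determinacy of isolated hypersurface singularities shows that $G'$ defines a rational double point of the same type. This proves the claim.

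The two canonical models have the same special fibre and the same types of singular points. Passing to minimal resolutions gives the equalities for $r$ and $e$. Base change gives the isomorphism of algebras.

Finally, all fibres of $\CY$ over $\Spec A$ have $h^0(\omega)=g$. Hence $E:=H^0(\CY,\omega_{\CY/A})$ is free and commutes with base change. The section $\Phi^\ast s$ generates $(\det E)^a[1/t]$. Since $t$ is a prime element of $A$, this section is a power of $t$ times a generator of $(\det E)^a$. Its order is thus the same after every substitution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
By Lemmas \ref{lem:generic} and \ref{lem:approx}, it remains to check (b) for the elementary divisors and for $d$. Take $n$ larger than the exponents of all nonzero elementary divisors at $x$. The structure maps at $x$ and $x'$ are congruent modulo $t^n$ and have the same rank over $K$. They therefore have the same elementary divisors.

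In genus $4$, the Smith normal form shows that $q_{x'}$ is congruent to a unit multiple of $q_x$ modulo $t^{n-\ell(x)}$. Hence $d(x')=d(x)$ as soon as $n>\ell(x)+d(x)$.
\end{proof}

\section{\textbf{From arcs to complete curves}}\label{sec:glob}

\subsection{The divisor of a local invariant}

Let $\delta$ be a local invariant on $U$. Let $P$ be a smooth projective variety and $\psi:P\dashrightarrow U$ a rational map. If a prime divisor $Z$ meets the domain of $\psi$, then $\delta(Z)=0$. We can thus define the $\BQ$-divisor
$$ \Div_P(\delta):=\sum_Z\delta(Z)Z. $$

\begin{lem}\label{lem:divisor}
If $\delta$ satisfies \eqref{eq:recip}, then the class of $\Div_P(\delta)$ in $H^2(P)$ is zero.
\end{lem}

\begin{proof}
Write $\Delta:=\Div_P(\delta)$ and $k:=\dim P$. For $k=1$, apply \eqref{eq:recip} to $B=P$.

Let $k\geq2$, and let $H$ be very ample. By Bertini's theorem, the intersection $B$ of $k-1$ general members of $|H|$ is a smooth connected curve which avoids any given closed subset of codimension at least $2$. In particular, it meets the complement of the domain of $\psi$ only at points of the sets $Z^\circ$, with each such point on a single $Z$, and it does so transversally. Applying \eqref{eq:recip} to $\psi|_B$, we get
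$$ \Delta\cdot H^{k-1}=0. $$
By scaling, this holds for every ample $\BQ$-divisor $H$. Replace $H$ by $H+\varepsilon\Delta$ with small $\varepsilon\in\BQ$, and take the coefficient of $\varepsilon$. We obtain $\Delta^2\cdot H^{k-2}=0$. By the Hodge index theorem, the form $\xi\mapsto\xi^2\cdot H^{k-2}$ is negative definite on primitive real $(1,1)$-classes. Hence $[\Delta]=0$.
\end{proof}

\subsection{Approximation of an arc by a divisor}

\begin{lem}\label{lem:blowup}
Let $\delta$ be a local invariant and $x\in U(K)$. There is a sequence of blow-ups at points
$$ P_n\to P_{n-1}\to\cdots\to P_0:=\ov U\times\BP^1 $$
whose last exceptional divisor $E_n$ satisfies $\delta(E_n)=\delta(x)$, with respect to the projection $P_n\dashrightarrow U$.
\end{lem}

\begin{proof}
Put $y_0(t):=(x(t),t)\in P_0(\CO)$. Inductively, let $P_{i+1}$ be the blow-up of $P_i$ at $y_i(0)$, and let $y_{i+1}$ be the lift of $y_i$.

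Let $z$ be a system of local coordinates on $\ov U$ at $x(0)$, and let $\tau$ be the coordinate on $\BP^1$. Then $w:=z-z(x(\tau))$ and $\tau$ are analytic coordinates at $y_0(0)$, in which $y_0$ is the $\tau$-axis. After $n$ blow-ups, there is a chart with coordinates $(w/\tau^n,\tau)$, in which $\tau=0$ defines an affine space dense in $E_n$. For a general vector $v$, the arc $t\mapsto(v,t)$ in this chart is transverse to $E_n$ at a point of $E_n^\circ$. Its image in $\ov U$ is the arc $x_v$ given by
$$ z(x_v(t))=z(x(t))+t^nv. $$
Thus $\delta(E_n)=\delta(x_v)$. Since $x_v\equiv x$ modulo $t^n$, the condition (b) gives $\delta(x_v)=\delta(x)$ for large $n$.
\end{proof}

\section{\textbf{Proof of Proposition \ref{prop:recip}}}\label{sec:final}

\subsection{Correction along the boundary}

Let $\delta$ satisfy \eqref{eq:recip}. The divisor $\Div_{\ov U}(\delta)$ is supported on the boundary, and its class is zero by Lemma \ref{lem:divisor}. By \eqref{eq:gysin}, there is $\alpha\in H^1(U)$ whose value on the meridian of each boundary component $Z$ is $\delta(Z)$.

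By Lemma \ref{lem:loop}, the function $x\mapsto\alpha(\gamma_x)$ is a local invariant. It satisfies \eqref{eq:recip}, because the sum of the loops $\gamma_{x_b}$ is a boundary in $U$. After subtracting it from $\delta$, we may assume that
$$ \Div_{\ov U}(\delta)=0. $$
We have to show that $\delta=0$.

\subsection{Vanishing on every arc}

Fix $x\in U(K)$. Take the sequence of blow-ups of Lemma \ref{lem:blowup}, with exceptional divisors $E_i\subseteq P_i$. We prove by induction that $\Div_{P_i}(\delta)=0$ for all $i$.

In $P_0$, the prime divisors outside $U\times\BP^1$ are the $Z\times\BP^1$, where $Z$ is a boundary component of $\ov U$. An arc transverse to $Z\times\BP^1$ projects to an arc transverse to $Z$. Hence $\Div_{P_0}(\delta)=0$.

Suppose that $\Div_{P_i}(\delta)=0$. Every prime divisor of $P_{i+1}$ other than $E_{i+1}$ is a strict transform, and the blow-up is an isomorphism near its generic point. Therefore
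$$ \Div_{P_{i+1}}(\delta)=\delta(E_{i+1})E_{i+1}. $$
The class of this divisor vanishes by Lemma \ref{lem:divisor}. The class of $E_{i+1}$ is nonzero, since it is a nonzero effective divisor on a projective variety. Thus $\delta(E_{i+1})=0$, which completes the induction.

In particular, $\delta(x)=\delta(E_n)=0$. This proves Proposition \ref{prop:recip}. \qed

\end{document}
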